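# Sum Rules for the Widths of Orbitally Excited Heavy-Light Mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy-quark symmetry relates the pionic widths of excited heavy-light mesons but leaves their scale free. We derive sum rules that constrain this scale in the static and chiral limits of QCD. In each $p$-wave channel, the sum over states of the pion coupling times the Isgur-Wise form factor is a fixed fraction of the $B^*B\pi$ coupling. With lattice inputs and dominance of the lowest doublet, the reduced amplitude of the narrow states is $0.156\pm0.011$. Measured widths, extrapolated to infinite quark mass, give $0.165\pm0.010$. We obtain one further sum rule for every higher spin on the leading Regge trajectory.

---

The charge of the pion from an orbitally excited $B$ meson reveals the flavor of the neutral $B$ that accompanies it [1]. Such a tag works best if the parent is narrow. Eichten, Hill, and Quigg [2] predicted that the $B_1$ and $B_2^*$ would be narrow, and located both within about 30 MeV of the masses since measured [3].

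Their widths were less secure. Heavy-quark symmetry reduces the pionic decays of a doublet to the ground state to one amplitude [4], which they took from charm data and supplied with a Gaussian form factor. Including two-pion modes, they found $\Gamma(B_2^*)=38$ to 63 MeV. The measured value is $24.5\pm1.8$ MeV [3], although the $D_2^*$ width they used as input has nearly doubled [5].

The reduced amplitude is still fitted to data [6], or estimated from quark models [7] and light-cone sum rules [8]. Model-independent information is weak. The Adler-Weisberger relation, applied to heavy mesons by Chow and Pirjol [9], adds all partial waves together. It gives no lower limit on any width, and allows $\Gamma(B_2^*)$ to reach about 300 MeV. Bander's sum rule [10] relates widths only to one another. The sum rules of Bjorken and Uraltsev [11] and their extensions [12] do separate the spins, but concern weak form factors alone.

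In this Letter, we connect the strong amplitudes with the weak form factors, one partial wave at a time. Let $y$ be the reduced amplitude for an excited state to emit a pion, $\tau$ its Isgur-Wise form factor at zero recoil, and $g$ the $B^*B\pi$ coupling. For the two $p$-wave channels we show that

$$
\sum_{j^P=\frac32^+} y\,\tau=\frac g6 ,\qquad \sum_{j^P=\frac12^+} y\,\tau=\frac g3 , \tag{1}
$$

and we extend the result to all orbital angular momenta. To our knowledge these relations are new.

Combining a soft-pion theorem with good high-energy behavior is an old strategy, due to Fubini, Furlan, and Rossetti and to Weinberg. Burdman and Kambor used it for $B\to\pi$ form factors [13]. In the present case no Regge hypothesis is needed, because unitarity and asymptotic freedom exclude subtractions.

We take $m_Q\to\infty$ and massless pions. We adopt the usual premises of dispersion theory, microcausality and polynomial boundedness, for the amplitude and its Taylor coefficients in the recoil velocity. The sum rules involve no saturation hypothesis. That approximation enters only when we estimate individual widths.

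In the static limit, states are labeled by the angular momentum $j$ of the light degrees of freedom. The ground doublet $H$ has $j=\frac12$, spin matrices $\boldsymbol\sigma$, and isospin generators $t^a$. An excited state $X$, which may lie in the continuum, has excitation energy $\Delta$, parity $(-1)^{L+1}$, and $j=L\pm\frac12$. It couples to $H\pi$ in the wave $\ell=2j-L$. Only isospin-$\frac12$ states will occur.

We write the amplitude for $X\to H\pi^a$, with the pion moving along the unit vector $\mathbf n$, as $(it^a\Delta/F)\,Y_X(\mathbf n)$, where $F=92.1$ MeV. The corresponding ground-state vertex is $(it^a/F)\,g\,\boldsymbol\sigma\cdot\mathbf q$. Let $|y|^2$ be $|Y_X|^2$ averaged over initial and summed over final spins. A narrow state then has

$$
\Gamma(X\to H\pi)=\frac{3|y|^2\Delta^3}{8\pi F^2}. \tag{2}
$$

The current $\mathcal J=\bar h_{v'}\Gamma h_v$ turns a ground-state meson of velocity $v=(w,\mathbf u)$ into a state $X$ at rest. Call its matrix element $W_X(\mathbf u)$, with the heavy-quark spinors removed. At small $u$, the sum of $|W_X|^2$ over the substates of $X$ is $(j+\frac12)|\tau|^2u^{2L}$. For $L=1$, this defines the conventional $\tau_{1/2}(1)$ and $\tau_{3/2}(1)$ [11]. Rotational invariance and parity give

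$$
\sum_{\rm substates}Y_XW_X=y\tau\,\Pi_j\,[1+O(u^2)],\qquad
\Pi_j=u^L\left[\boldsymbol\sigma\cdot\mathbf n\,P'_\ell-\boldsymbol\sigma\cdot\hat{\mathbf u}\,P'_L\right], \tag{3}
$$

where the Legendre polynomials have argument $\mathbf n\cdot\hat{\mathbf u}$ and the parity label is suppressed. Equation (3) fixes the phase convention for $y\tau$. The angular average of $\Pi_j^\dagger\Pi_j$ is $(j+\frac12)u^{2L}$. For each channel we define

$$
C_j(\omega)=\sum_X y\tau\,\delta(\omega-\Delta),\qquad T_j(\omega)=\sum_X|\tau|^2\,\delta(\omega-\Delta). \tag{4}
$$

Time-reversal invariance makes $C_j$ real.

***Sum rules.*** Consider the emission of a pion of momentum $q=\omega(1,\mathbf n)$ while the current acts, as in $B\to D^{(*)}\pi\ell\nu$. With $\eta^a$ the source of the pion field, the amplitude is

$$
\frac{it^a}{F}\,\mathcal M(\omega,\mathbf n,\mathbf u)=i\!\int\! d^4x\,e^{iq\cdot x}\,\theta(x^0)\,\langle H(v')|[\eta^a(x),\mathcal J(0)]|H(v)\rangle , \tag{5}
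$$

up to a polynomial in $q$. The integrand is supported where $x^0\ge\mathbf n\cdot\mathbf x$. Hence $\mathcal M$ is analytic for ${\rm Im}\,\omega>0$, by the argument used for forward Compton scattering [14]. We need four further properties.

The first is the absorptive part. For $\omega>0$, expand $\mathcal M=\sum_j a_j(\omega)\,\Pi_j\,[1+O(u^2)]$. There is no term of order $u^0$, because the current cannot excite the light degrees of freedom at zero recoil. Inserting a complete set of states in (5) gives

$$
{\rm Im}\,a_j(\omega)=\pi\omega\,C_j(\omega). \tag{6}
$$

The second is crossing. Put $z=\mathbf u\cdot\mathbf n$. In the rest frame of the initial meson, the pion has energy and direction

$$
\tilde\omega=(w-z)\,\omega,\qquad \tilde{\mathbf n}=\frac{\mathbf n-[1-z/(w+1)]\,\mathbf u}{w-z}. \tag{7}
$$

Hermitian conjugation of (5) reverses $q$ and exchanges $v$ with $v'$. Therefore

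$$
\mathcal M(-\omega,\mathbf n,\mathbf u)=-\mathcal M(\tilde\omega,\tilde{\mathbf n},-\mathbf u)^\dagger . \tag{8}
$$

The third is the soft-pion theorem [15]. The current is a chiral singlet, so only emission from the external mesons survives as $\omega\to0$:

$$
\mathcal M(0,\mathbf n,\mathbf u)=g\,\boldsymbol\sigma\cdot(\tilde{\mathbf n}-\mathbf n)\,[1+O(u^2)]. \tag{9}
$$

Rescattering is of order $\omega^2/F^2$, so $C_j$ is integrable at threshold.

The fourth is a bound at high energy. The probability of producing $H\pi$ in channel $j$ is

$$
\frac{3}{4F^2}\,\frac{\omega\,d\omega}{4\pi^2}\,(j+\tfrac12)\,|a_j|^2u^{2L}.
$$

It cannot exceed the probability $(j+\frac12)\,T_j\,u^{2L}d\omega$ of producing any state in that channel. Thus

$$
\pi^2\omega^2C_j^2\le|a_j|^2\le\frac{16\pi^2F^2}{3\omega}\,T_j . \tag{10}
$$

The inclusive density $T_j$ is governed at large $\omega$ by gluon radiation from the heavy quark [11,16]. For the $p$ waves, $T_j\to8\alpha_s(\omega)/27\pi\omega$. In every channel, the strength per octave $\epsilon_j(\Lambda)=\int_\Lambda^{2\Lambda}T_j\,d\omega$ is of order $\alpha_s(\Lambda)$, up to powers of $\ln\alpha_s$ from the renormalization of the current. We use only the fact that $\epsilon_j\to0$. By (10) and the Schwarz inequality,

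$$
\pi\!\int_\Lambda^{2\Lambda}\!\omega\,|C_j|\,d\omega\;\le\int_\Lambda^{2\Lambda}\!|a_j|\,d\omega\;\le\;4\pi F\sqrt{\frac{\epsilon_j(\Lambda)\ln2}{3}}\;\longrightarrow\;0 . \tag{11}
$$

Summing over octaves shows that $\int|C_j|\,d\omega$ converges.

Now keep terms of first order in $\mathbf u$. The two structures are

$$
\Pi_{3/2}=3z\,\boldsymbol\sigma\cdot\mathbf n-\boldsymbol\sigma\cdot\mathbf u,\qquad \Pi_{1/2}=-\boldsymbol\sigma\cdot\mathbf u .
$$

Equation (9) becomes $g(z\,\boldsymbol\sigma\cdot\mathbf n-\boldsymbol\sigma\cdot\mathbf u)$, so that

$$
a_{3/2}(0)=g/3,\qquad a_{1/2}(0)=2g/3 . \tag{12}
$$

Crossing reduces to $a_j(-\omega)=a_j(\omega)^*$. Together with (6), it implies

$$
a_j(\omega)=\int_0^\infty\! d\Delta\,C_j(\Delta)\left[\frac{\Delta}{\Delta-\omega-i0}+\frac{\Delta}{\Delta+\omega+i0}\right]+R_j(\omega), \tag{13}
$$

where $R_j$ is a polynomial.

To remove $R_j$, set $\omega=\Lambda s$ and average over $s$ with a smooth weight $\varphi(s)\ge0$ supported in $[1,2]$. By (11), the left side is $o(1/\Lambda)$. Each averaged kernel is a bounded function of $\Delta/\Lambda$ that vanishes at the origin, so the integral tends to zero by dominated convergence. The average of $R_j$ must then tend to zero as $\Lambda\to\infty$, which forces $R_j=0$.

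At $\omega=0$, Eq. (13) now reads $a_j(0)=2\int C_j\,d\Delta$. With (12), this establishes (1). The argument has a wide margin: it would still work if $\epsilon_j$ grew like $\Lambda^{2-\delta}$ for any $\delta>0$.

The same inequality controls the rate of convergence. For any $\Lambda$, Eq. (10) gives

$$
\left|\,\sum_{\Delta<\Lambda}y\tau-\frac{2g}{3(2j+1)}\right|\le4F\left[\frac1{3\Lambda}\int_\Lambda^\infty\frac{d\omega}{\omega}\,T_j(\omega)\right]^{1/2}. \tag{14}
$$

A potential model checks the coefficients. For a nonrelativistic light quark of mass $\mu$,

$$
W=e^{i\mu\mathbf u\cdot\mathbf r},\qquad Y=g\,\boldsymbol\sigma\cdot(\mathbf n-\mathbf p/\mu)\,e^{-i\Delta\mathbf n\cdot\mathbf r}. \tag{15}
$$

The Thomas-Reiche-Kuhn sum rule and $\langle p_ir_k\rangle=-\frac i2\delta_{ik}$ give $\sum YW=\frac g2(z\,\boldsymbol\sigma\cdot\mathbf n-\boldsymbol\sigma\cdot\mathbf u)$ for any central potential. This equals $\frac g6\Pi_{3/2}+\frac g3\Pi_{1/2}$, as required. Equation (1) shows that the same coefficients hold for relativistic light quarks and gluons.

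***Decay widths.*** A narrow resonance contributes its own $y\tau$ to the sum, up to relative corrections of order $\Gamma/\Delta$. If the lowest $j=\frac32$ doublet dominates, then

$$
y_{3/2}\simeq\frac{g}{6\tau_{3/2}},\qquad \Gamma_{3/2}\simeq\frac{g^2\Delta^3}{96\pi F^2\,\tau_{3/2}^2}. \tag{16}
$$

No measured width and no model form factor appears. Lattice calculations with static quarks give $g=0.492(29)$ [17], and $\tau_{3/2}=0.526(23)$, $\tau_{1/2}=0.296(26)$ [18]. Hence

$$
y_{3/2}=0.156\pm0.011, \tag{17}
$$

where the error reflects the lattice inputs only.

For physical masses we keep the threshold behavior by writing

$$
\Gamma(J\to J'\pi)=b_{JJ'}\,\frac{3|y|^2}{8\pi F^2}\,\frac{p^{2\ell+1}}{E_\pi^{2\ell-2}} . \tag{18}
$$

The spin weights [2,4] are $\frac25$ and $\frac35$ for $2^+\to0^-$ and $2^+\to1^-$, and 1 for $1^+\to1^-$. The resulting rates are listed in Table I. They omit $1/m_Q$ corrections to the amplitude, and the shortfall is accordingly larger for the $D_2^*$ than for the $B_2^*$.

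The proper test is made in the static limit. If the $2^+$ widths are attributed entirely to single-pion emission, they give $y_c=0.204(2)$ and $y_b=0.177(7)$. We extrapolate linearly in $1/m_Q$, taking $m_c/m_b=0.32$ from the ground-state hyperfine splittings, and find

$$
y_\infty=0.165\pm0.010,\qquad \frac{6\,y_\infty\tau_{3/2}}{g}=1.06\pm0.10 . \tag{19}
$$

With these inputs, the lowest doublet saturates the sum rule within errors.

This conclusion is insensitive to the prescription (18). The chiral-Lagrangian rates of Colangelo *et al.* [6] are proportional to $h'^2p^5M'/M$, where $y=2h'\Delta/\sqrt3$ in the static limit. They give $h'_c=0.414$ and $h'_b=0.379\ {\rm GeV}^{-1}$. Extrapolating these values and the splittings $\Delta_c=473$ and $\Delta_b=422$ MeV yields $y_\infty=0.166(9)$.

The inputs matter more. The lattice value $g=0.449(51)$ [19] would raise the ratio in (19) to 1.16. The value $\tau_{3/2}\approx0.4$ favored by semileptonic fits at finite quark mass [20] would lower it to about 0.8. We have not computed corrections from the pion mass.

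Equation (14) limits the error that higher states can cause. Take $\Lambda=0.9$ GeV, and estimate $T_{3/2}$ above that energy by its perturbative form with $\alpha_s=0.5$. The right side is then 0.051, compared with $g/6=0.082$. If the nonresonant $d$ wave below $\Lambda$ is neglected, the static-limit pionic width of the $B_2^*$ lies between about 3 and 50 MeV. The extremes require $H\pi$ to exhaust the inclusive rate at every energy above $\Lambda$. On these weaker assumptions the $B_2^*$ is still narrow, and no charm data are needed to show it.

The $B_1$ is twice as wide as its calculated $d$-wave rate. It can also decay in an $s$ wave at order $1/m_Q$ [21], and our sum rules do not determine that amplitude. Nor do we apply them to the $D_s$ and $B_s$ states, because the kaon mass is comparable to $\Delta$.

For $j=\frac12$, single-doublet dominance gives $y_{1/2}\simeq g/3\tau_{1/2}=0.55(6)$, or a width near 280 MeV at $\Delta=400$ MeV. At equal excitation energies,

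$$
\Gamma_{1/2}/\Gamma_{3/2}\simeq4\,\tau_{3/2}^2/\tau_{1/2}^2\approx13 . \tag{20}
$$

The doublet that is more strongly produced in weak decays is thus the narrower one. For so broad a state the resonance approximation is only a rough guide. Indeed, a direct lattice estimate, $y_{1/2}\approx0.84$ [22], oversaturates the sum rule by half. The integral over $C_{1/2}$ should be used in this channel.

***Higher excitations.*** The argument extends to the whole series $j=L+\frac12$. Parity allows only the form $\mathcal M=A\,\boldsymbol\sigma\cdot\mathbf n+A'\,\boldsymbol\sigma\cdot\mathbf u$, where $A$ and $A'$ are power series in $z$ and $u^2$. Define $\Phi(\omega,z)=zA|_{u^2=0}$. All statements below hold order by order in $z$.

For $j=L-\frac12$, the coefficient of $\boldsymbol\sigma\cdot\mathbf n$ in (3) contains a factor $u^2$ and drops out. For $j=L+\frac12$, only the leading term of $P'_{L+1}$ remains. Hence for $\omega>0$,

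$$
\Phi=\sum_{L\ge1}\kappa_L\,a_{L+1/2}(\omega)\,z^{L+1},\qquad\kappa_L=\frac{(2L+1)!!}{L!}. \tag{21}
$$

Its imaginary part is $\pi\omega\,c(\omega,z)$, where $c=\sum_L\kappa_LC_{L+1/2}\,z^{L+1}$.

At $u^2=0$, Eq. (7) gives $\tilde\omega=(1-z)\omega$ and $-\mathbf u\cdot\tilde{\mathbf n}=\bar z\equiv-z/(1-z)$. Equations (8) and (9) become

$$
\Phi(-\omega,z)=\Phi\big((1-z)\omega,\bar z\big)^*,\qquad\Phi(0,z)=-g\,(z+\bar z). \tag{22}
$$

The dispersion relation is therefore

$$
\Phi(\omega,z)=\int_0^\infty\! d\Delta\left[\frac{\Delta\,c(\Delta,z)}{\Delta-\omega-i0}+\frac{\Delta\,c(\Delta,\bar z)}{\Delta+(1-z)\omega+i0}\right]. \tag{23}
$$

A subtraction polynomial is excluded exactly as in (13).

Let $S_j=\sum y\tau$ and $E_j=\sum_{\Delta<\Lambda}\Delta\,y\tau$, and form the generating functions

$$
G_0(z)=gz+\sum_{L\ge1}\kappa_LS_{L+1/2}\,z^{L+1},\qquad G_1(z)=\sum_{L\ge1}\kappa_LE_{L+1/2}\,z^{L+1}.
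$$

Setting $\omega=0$ in (23) gives

$$
G_0(z)+G_0(\bar z)=0 . \tag{24}
$$

A second relation follows because the average of $\Phi$ over $\omega=\Lambda s$ is $o(1/\Lambda)$. For $x=\Delta/\Lambda<1$, the two averaged kernels in (23) are $-\beta x+O(x^2)$ and $\beta x/(1-z)+O(x^2)$, with $\beta=\int\varphi\,ds/s>0$. The right side thus averages to

$$
-\frac\beta\Lambda\left[G_1(z)-\frac{G_1(\bar z)}{1-z}\right]+O\!\left(\frac1{\Lambda^2}\int_0^\Lambda\!\Delta^2|C_j|\,d\Delta+\int_\Lambda^\infty\!|C_j|\,d\Delta\right).
$$

Finitely many $j$ enter at each order in $z$. Summing (11) over octaves shows that both error terms are $o(1/\Lambda)$. Consequently

$$
\lim_{\Lambda\to\infty}\big[(1-z)\,G_1(z)-G_1(\bar z)\big]=0 . \tag{25}
$$

Since $\bar z=-z+O(z^2)$, Eq. (24) fixes $S_{L+1/2}$ for every odd $L$ in terms of lower spins. Equation (25) does the same for $E_{L+1/2}$ for every even $L\ge2$. The first four relations are

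$$
\begin{aligned}
6S_{3/2}&=g, & 5E_{5/2}&=3E_{3/2},\\
70S_{7/2}&=45S_{5/2}-g,\qquad & 63E_{9/2}&=70E_{7/2}-12E_{3/2}.
\end{aligned} \tag{26}
$$

The relations among the $E_j$ are understood with a common cutoff that is sent to infinity.

A weakly bound Coulomb system tests the $L=2$ relation. Let $V=-\alpha/r$, $U=\langle\alpha/r\rangle$, and $e_L=\kappa_LE_{L+1/2}/g$, so that (26) requires $e_2=\frac32e_1$. Using (15), double commutators, and the virial theorem, the atomic levels give

$$
e_1=\frac{\langle p^2\rangle}{3\mu}=\frac U3,\qquad e_2^{\rm atom}=2e_1+\frac1{15}\big\langle r^3(V'/r)'\big\rangle=\frac{7U}{15}.
$$

States containing one photon contribute to $e_2$ at the same order. A moving source of charge $Q$ supplies the positive-frequency field $\mathbf A=Q\,\mathbf u_\perp/2k^2$, transverse to $\mathbf k$. A light Dirac particle of charge $e=-4\pi\alpha/Q$ converts the photon to a pion with

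$$
Y=\frac{ge}{\mu}\,e^{ik\,\mathbf d\cdot\mathbf r}\big[(1-\cos\theta)\,\boldsymbol\sigma\cdot\mathbf A+(\boldsymbol\sigma\cdot\mathbf d)(\mathbf n\cdot\mathbf A)\big],
$$

where $\mathbf d=\hat{\mathbf k}-\mathbf n$ and $\cos\theta=\hat{\mathbf k}\cdot\mathbf n$. Multiplying by $i\mu\,\mathbf u\cdot\mathbf r$, using closure over the atomic levels, and integrating with $k\,d^3k/(2\pi)^3$ gives

$$
e_2^{\gamma}=-\frac U{8\pi}\int d\Omega\,\frac{\cos\theta\,(1-\cos\theta)^2}{(2-2\cos\theta)^{3/2}}=\frac U{30}.
$$

The total is $e_2=U/2=\frac32e_1$. The atomic levels supply $14/15$ of the sum, and the radiation field supplies exactly the remainder.

The energy-weighted sums converge more slowly than (1), so their saturation by the lowest levels is only an estimate. In our normalization, the results of Ref. [12] for the slope and curvature of the elastic Isgur-Wise function $\xi$ read, without radiative corrections,

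$$
\rho^2=3\sum|\tau_{3/2}|^2,\qquad \xi''(1)=15\sum|\tau_{5/2}|^2\ge\tfrac15(4\rho^2+3\rho^4).
$$

With one doublet in each channel they imply $\tau_{5/2}\gtrsim0.27$. Taking $\Delta_{3/2}/\Delta_{5/2}=0.60$ from the charm spectrum, we obtain

$$
y_{5/2}\simeq\frac{g}{10\,\tau_{5/2}}\,\frac{\Delta_{3/2}}{\Delta_{5/2}}\lesssim0.11 . \tag{27}
$$

With spin weights $\frac37$ and $\frac47$, the upper value corresponds to $\Gamma(D_3^*\to D^{(*)}\pi)\approx50$ MeV. The measured total width is $66\pm5$ MeV [5]. For a $B_3^*$ near 6.02 GeV, we expect a $B^{(*)}\pi$ width of about 45 MeV or less.

The pionic widths of orbitally excited heavy-light mesons are thus tied to their production in semileptonic decay. In $B\to D^{(*)}\pi\ell\nu$, Eq. (13) also shows that the soft-pion amplitude and the resonances are not independent, which constrains fits to the hadronic mass spectrum. A lattice calculation of $g$, $\tau_{3/2}$, and $y_{3/2}$ on common ensembles would measure directly how much of the sum rule the narrow doublet carries.

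---

**Table I.** Widths of the $j=\frac32$ mesons, in MeV. Calculated entries are single-pion $d$-wave rates from Eqs. (17) and (18), with lattice errors only. The last two columns are total widths. The $D_2^*$ pionic width was an input in Ref. [2].

| Transition | $p$ (MeV) | Calculated | Ref. [2] | Observed [3,5] |
|---|---|---|---|---|
| $B_2^*\to B\pi$ | 421 | 9.2 | | |
| $B_2^*\to B^*\pi$ | 377 | 9.7 | | |
| $B_2^*$, sum | | $18.9\pm2.8$ | 38 to 63 | $24.5\pm1.8$ |
| $B_1\to B^*\pi$ | 365 | $14.6\pm2.1$ | 31 to 55 | $30.1\pm3.8$ |
| $D_2^*\to D\pi$ | 508 | 16.7 | | |
| $D_2^*\to D^*\pi$ | 391 | 10.9 | | |
| $D_2^*$, sum | | $27.6\pm4.1$ | 30 to 38 | $47.3\pm0.8$ |
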